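# Anytime reliability of random Toeplitz codes from one supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhavasi and Hassibi showed that a random linear time-invariant tree code is anytime reliable with high probability. This holds at every rate below capacity and every exponent below $E_\zeta(R)$, which is the expurgated exponent at low rates and the random-coding exponent otherwise. We give a short, self-contained proof. Reveal the Toeplitz parity-check matrix one block diagonal at a time. A normalized weighted count of codewords is then a supermartingale, so one maximal inequality controls all delays. The proof needs no weight-spectrum estimates, no union bound over weights or delays, and no external coding theorem. It also reaches the exponent $E_\zeta(R)$ itself.

## 1. The theorem

Logarithms are in base 2, $h$ is the binary entropy function, $h^{-1}$ takes values in $[0,\frac12]$, and $|c|$ is Hamming weight.

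**The code.** Fix integers $1\le k<n$, and put $m=n-k$ and $R=k/n$. In the ensemble $\mathbb{TZ}_p$ of [1], $H_1\in\mathbb F_2^{m\times n}$ is any fixed matrix of rank $m$. The entries of $H_2,H_3,\dots\in\mathbb F_2^{m\times n}$ are independent Bernoulli$(p)$ bits. The code at time $t$ is
$$
\mathcal C_t=\bigl\{(c_1,\dots,c_t)\in(\mathbb F_2^n)^t:\ H_jc_1+H_{j-1}c_2+\dots+H_1c_j=0\ \text{ for all } j\le t\bigr\}.
$$
To encode, fix $m$ independent columns of $H_1$ and put the $k$ message bits of time $j$ in the other coordinates of $c_j$. The $j$th equation determines the rest of $c_j$. Two messages therefore first differ at the same time as their codewords do.

Let
$$S_d=\{c\in\mathcal C_d:\ c_1\ne0\}.$$
By linearity and the Toeplitz form, if two words of $\mathcal C_t$ first differ in block $t-d+1$, then their difference is $(0,\dots,0,c)$ with $c\in S_d$.

**The channel.** The channel is memoryless, binary-input and output-symmetric. That is, its output densities $W_0,W_1$ are exchanged by a measure-preserving involution of the output space. For discrete outputs, integrals below are sums. The Bhattacharyya parameter is $\zeta=\int\sqrt{W_0W_1}$. We assume $0<\zeta<1$, since otherwise the channel is noiseless or has capacity zero.

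Gallager's random-coding exponent is
$$
E_r(R)=\max_{0\le\rho\le1}\max_Q\,[E_0(\rho,Q)-\rho R],\qquad
E_0(\rho,Q)=-\log\int\Bigl(\sum_{b=0,1}Q(b)\,W_b^{1/(1+\rho)}\Bigr)^{1+\rho},
$$
where $Q$ ranges over input distributions. Put $\delta=h^{-1}(1-R)$ and
$$
E=E_\zeta(R)=
\begin{cases}
\delta\log(1/\zeta)&\text{if } R\le 1-h\bigl(\tfrac{\zeta}{1+\zeta}\bigr)\quad\text{(low rate)},\\[2pt]
E_r(R)&\text{otherwise}\quad\text{(high rate)}.
\end{cases}
$$

For a given code, let $P_{t,d}$ be the probability that the maximum-likelihood estimate at time $t$ has its earliest error in block $t-d+1$. We take the worst transmitted message and allow any tie-breaking rule. The code is *$(R,\beta,d_0)$-anytime reliable* if
$$P_{t,d}\le\eta\,2^{-n\beta d}\qquad\text{for all }t\ge d\ge d_0,$$
with $\eta$ independent of $t$ and $d$. The main theorem of [1] is the following.

> **Theorem (Sukhavasi–Hassibi [1, Theorem 6.2]).** For $R$ below capacity and $\beta<E_\zeta(R)$, a code drawn from $\mathbb{TZ}_{1/2}$ is $(R,\beta,d_0)$-anytime reliable with probability at least $1-2^{-\Omega(nd_0)}$.

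We prove a stronger statement. The low-rate condition says exactly that $\zeta\le\delta/(1-\delta)$, and $\delta<\frac12$ because $R>0$. So at low rate we may define $s\in(0,1]$ by
$$\zeta^s=\frac{\delta}{1-\delta}.$$
At high rate put $s=1$.

**Theorem 1.** *For every $A>0$, a code drawn from $\mathbb{TZ}_{1/2}$ satisfies*
$$
P_{t,d}\le A\,2^{-nEd}\qquad\text{for all }t\ge d\ge1
$$
*with probability at least $1-2^mA^{-s}$.*

To recover the theorem of [1], let $\beta<E$, put $\gamma=s(E-\beta)$, and take $A=\eta\,2^{(E-\beta)nd_0}$. Then $A\,2^{-nEd}\le\eta\,2^{-n\beta d}$ for all $d\ge d_0$, and the failure probability is at most
$$2^m\eta^{-s}\,2^{-\gamma nd_0}.$$
With $\eta=2^{m/s}$ this equals $2^{-\gamma nd_0}$ for every $d_0\ge1$. With $\eta=1$ it is at most $2^{-\gamma nd_0/2}$ once $d_0\ge2/\gamma$. The constant $\gamma$ depends only on $R$, $\beta$ and the channel.

## 2. Previous work and what is new

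Schulman [2] proved that good tree codes exist. Sahai and Mitter [3] identified anytime reliability as the property needed for control. They obtained codes, nonlinear in general, for every $\beta<E_r(R)$. I know of two arguments for the high-probability statement about time-invariant linear codes.

* **Sukhavasi and Hassibi [1]** bound the minimum distance and weight spectrum of every $S_d$, using binomial estimates and union bounds over weights and delays. They convert the spectrum into the exponent $E_\zeta(R)$ by their Lemma 6.1, an extension of Barg and Forney [4] that is stated without proof.
* **Khina, Halbawi and Hassibi [5, §IV]** give the shortest argument I know, for the generator-matrix form of the ensemble. They quote the random-coding theorem for time-invariant convolutional codes, apply Markov's inequality at each delay, and sum over delays. This covers only $\beta<E_r(R)$, so it misses the low-rate improvement of [1].

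Dittmer and Ostrovsky [6] and Wang [7] recently constructed explicit tree codes of constant rate and distance. Those theorems concern particular codes and do not give the statement above.

**What is new.** The proof below rests on one lemma about adding one diagonal to the parity-check matrix.

1. That lemma replaces the spectrum estimates, the quoted coding theorems and the sum over delays. The two branches of $E_\zeta$ come from two substitutions into it.
2. There is no loss in the exponent. Letting $A\to\infty$ in Theorem 1 gives
$$\sup_{t\ge d\ge1}2^{nE_\zeta(R)d}\,P_{t,d}<\infty\quad\text{almost surely}.$$
The arguments of [1] and [5] need a strictly smaller exponent to make their sums over delays converge.
3. Two more substitutions give the companion distance theorem [1, Theorem 5.1] for every $0<p<1$, again in sharper form (Section 4).

I have not found this argument or the endpoint statement in the literature. The erasure decoder and the plant-stabilization conditions of [1] are separate results and are not treated here.

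**Borrowed ideas.** Inequality (2) below and the use of a fractional power at low rates are due to Gallager [8]. See [9] for their use on typical block codes. The maximal inequality is Ville's [10]. Our supermartingale is an analogue of the additive martingale of a branching random walk [11]. Merhav [12] related such partition functions to random tree codes for source coding. Each of these facts that we use is proved below.

## 3. Proof of Theorem 1

### 3.1 The lemma

Draw the code from $\mathbb{TZ}_p$ with $0<p<1$, and put $q=\max(p,1-p)^m$. For Theorem 1 we will have $q=2^{-m}$.

Let $Y_1,Y_2,\dots$ be independent copies of a random variable $Y\ge0$ of finite mean, independent of the code. For a binary word $c$, let $Y^c$ be the product of the $Y_i$ over the bit positions $i$ at which $c$ is $1$. For $0\le\rho\le1$, with $0^0=1$, define
$$
\Phi_d=\mathbb E_Y\Bigl[\Bigl(\sum_{c\in S_d}Y^c\Bigr)^{\rho}\Bigr],
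\qquad
\lambda=q^{\rho}\,\bigl(\mathbb E[(1+Y)^\rho]\bigr)^n .
$$
Thus $\Phi_d$ is a function of $H_{\le d}=(H_1,\dots,H_d)$.

**Lemma.** *For every $B>0$, with probability at least $1-1/(qB)$ we have $\Phi_d\le B\lambda^d$ for all $d\ge1$.*

*Proof.* Condition on $H_{\le d}$. A word $(c,u)$, with last block $u\in\mathbb F_2^n$, lies in $S_{d+1}$ exactly when $c\in S_d$ and
$$H_{d+1}c_1=H_dc_2+\dots+H_2c_d+H_1u .$$
The right side is fixed. Since $c_1\neq0$, this equation prescribes one column of $H_{d+1}$ in terms of the others. So it holds with probability at most $q$.

Write $Z_d=\sum_{c\in S_d}Y^c$. Summing over $c$ and $u$ gives
$$
\mathbb E[Z_{d+1}\mid H_{\le d},Y_1,Y_2,\dots]\ \le\ q\,Z_d\prod_{i=nd+1}^{nd+n}(1+Y_i).
$$
Apply Jensen's inequality to the concave function $z\mapsto z^\rho$, and then average over the $Y_i$. Since $Z_d$ involves only $Y_1,\dots,Y_{nd}$, the average factors, and
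$$
\mathbb E[\Phi_{d+1}\mid H_{\le d}]\le\lambda\,\Phi_d. \tag{1}
$$
Hence $M_d=\Phi_d/\lambda^d$ is a nonnegative supermartingale. Also $Z_1\le\prod_{i\le n}(1+Y_i)$, so $M_1\le q^{-\rho}\le 1/q$.

It remains to apply Ville's inequality, whose proof we recall. Let $T$ be the first $d$ with $M_d>B$. In the identity
$$M_{\min(T,D)}=M_1+\sum_{d<D}\mathbf 1_{\{T>d\}}(M_{d+1}-M_d),$$
each term of the sum has nonpositive mean by (1). Therefore $B\Pr[T\le D]\le\mathbb E\, M_{\min(T,D)}\le1/q$. Let $D\to\infty$. ∎

### 3.2 The error probability

Fix the code, the times $t\ge d$, and the transmitted word. In the $i$th of the last $nd$ channel uses, suppose that bit $b$ is sent and $z$ is received, and put $L_i=W_{1-b}(z)/W_b(z)$. By symmetry, whatever bits are sent, the $L_i$ are independent copies of
$$L=W_1(z)/W_0(z),\qquad z\sim W_0 .$$
Note that $\mathbb E L\le1$ and $\mathbb E\sqrt L=\zeta$.

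Suppose the earliest error is in block $t-d+1$. Then the decoded word differs from the transmitted word by $(0,\dots,0,c)$ for some $c\in S_d$. It is at least as likely as the transmitted word, so $L^c\ge1$. Hence, for every $\rho\in[0,1]$,
$$
P_{t,d}\ \le\ \mathbb E_L\Bigl[\Bigl(\sum_{c\in S_d}(L^c)^{1/(1+\rho)}\Bigr)^{\rho}\Bigr], \tag{2}
$$
because the quantity being averaged is at least $1$ on the error event. The right side does not depend on $t$.

### 3.3 Two substitutions

Now let $p=\frac12$, so that $q=2^{-m}=2^{-n(1-R)}=2^{-nh(\delta)}$.

**Low rate.** Put $x=\zeta^s=\delta/(1-\delta)$. Use (2) with $\rho=1$, and then the inequality $(\sum a_i)^s\le\sum a_i^s$ for $0<s\le1$:
$$
P_{t,d}^{\,s}\le\Bigl(\sum_{c\in S_d}\zeta^{|c|}\Bigr)^s\le\sum_{c\in S_d}x^{|c|}.
$$
The right side is $\Phi_d$ for the constant $Y=x$ and $\rho=1$. For this choice,
$$
\lambda=\bigl(2^{-h(\delta)}(1+x)\bigr)^n=\Bigl(\frac{\delta^\delta(1-\delta)^{1-\delta}}{1-\delta}\Bigr)^n=x^{\delta n}. \tag{3}
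$$
Since $x^{\delta n}=\zeta^{s\delta n}=2^{-snE}$, the Lemma with $B=A^s$ gives the claim.

**High rate.** The integral defining $E_0(\rho,Q)$ is convex in $Q$ and is unchanged when $Q(0)$ and $Q(1)$ are swapped. So the uniform distribution is optimal, and we write $E_0(\rho)$ for its value. Choose $\rho\in[0,1]$ with $E=E_0(\rho)-\rho R$.

Take $Y=L^{1/(1+\rho)}$. Then (2) reads $P_{t,d}\le\Phi_d$. Writing $f_b=W_b^{1/(1+\rho)}$ and using symmetry for the second equality,
$$
\mathbb E[(1+Y)^\rho]=\int f_0\,(f_0+f_1)^\rho=\frac12\int(f_0+f_1)^{1+\rho}=2^{\rho-E_0(\rho)}.
$$
Thus $\lambda=2^{-n\rho(1-R)}\,2^{n(\rho-E_0(\rho))}=2^{-nE}$. The Lemma with $B=A$ gives the claim, and Theorem 1 is proved. ∎

## 4. The distance theorem

The proof above did not use the distance theorem [1, Theorem 5.1], but the Lemma gives that too. For $0<p<1$ put
$$
r=(1-R)\log\frac1{\max(p,1-p)},\qquad
\alpha_*=h^{-1}(r),\qquad
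\theta_*=-\log(2^r-1),\qquad
x=\frac{\alpha_*}{1-\alpha_*}.
$$
Then $q=2^{-nr}$ and $0<x<1$. Let $w_d$ be the least weight in $S_d$, and let $N_{w,d}$ be the number of words of weight $w$ in $S_d$.

**Theorem 2.** *For every $B>0$, with probability at least $1-2^{nr+1}/B$, a code drawn from $\mathbb{TZ}_p$ satisfies*
$$
w_d\ge\alpha_*nd-\frac{\log B}{\log(1/x)}
\qquad\text{and}\qquad
N_{w,d}\le B\,2^{\theta_*w}
\qquad\text{for all }d\ge1\text{ and all }w.
$$

*Proof.* Apply the Lemma twice, with $\rho=1$ and constant $Y$. For $Y=x$, computation (3) with $\alpha_*$ in place of $\delta$ gives $\lambda=x^{\alpha_*n}$. Hence $x^{w_d}\le\Phi_d\le Bx^{\alpha_*nd}$. For $Y=2^r-1=2^{-\theta_*}$ we have $\lambda=1$. Hence $N_{w,d}\,2^{-\theta_*w}\le\Phi_d\le B$. ∎

To obtain the form stated in [1], let $0<\alpha<\alpha_*$ and $\theta>\theta_*$. Take $B=2^{\varepsilon nd_0}$, where
$$\varepsilon=\min\{(\alpha_*-\alpha)\log(1/x),\ \alpha(\theta-\theta_*)\}>0.$$
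For $d\ge d_0$, the first bound gives $w_d\ge\alpha nd$. Every weight $w$ occurring in $S_d$ therefore satisfies $B\le2^{(\theta-\theta_*)w}$, and the second bound gives $N_{w,d}\le2^{\theta w}$. The parity-check matrix of $\mathcal C_t$ has full rank, since it is block triangular with diagonal blocks $H_1$. These three properties are what [1] calls $(\alpha,\theta,d_0)$-anytime distance. They fail with probability at most $2^{nr+1-\varepsilon nd_0}=2^{-\Omega(nd_0)}$.

**A misprint in [1].** With $\bar p=\min(p,1-p)$, Theorem 5.1 there prints the threshold for $\alpha$ as $h^{-1}\bigl(1-R\log\frac1{1-\bar p}\bigr)$. Its proof gives $h^{-1}\bigl((1-R)\log\frac1{1-\bar p}\bigr)$, which is our $\alpha_*$. The two agree at $p=\frac12$.

The printed version cannot hold for all $p$. A message whose only nonzero bit is in the first block shows that $w_d\le1+md$, which forces $\alpha\le1-R$. The printed threshold tends to $\frac12$ as $p\to0$, a contradiction when $R>\frac12$.
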